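\documentclass[12pt]{amsart}

\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The growth threshold for Cantor bouquets]{The exact growth threshold \\ for Cantor bouquet Julia sets}
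\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F10, Secondary 30D05, 30D15, 54F15}

\begin{abstract}
 We determine for which nondecreasing functions $\Phi$, of at least linear and at most polynomial growth, the bound $\log\log M(r,f)=O(\Phi(\log r))$ forces the Julia set of a disjoint-type entire function $f$ to be a Cantor bouquet. The result also applies to finite compositions. It extends a theorem of Bara\'nski, Jarque and Rempe, which is the case $\Phi(t)=t$, to functions of infinite order; for example, one may take $\Phi(t)=t\exp((\log t)^{\alpha})$ with $0<\alpha<1$.

 We also show that the same condition on $\Phi$ is necessary and sufficient for the strong Eremenko conjecture to hold for all functions of this growth in the Eremenko--Lyubich class. In particular, we prove a conjecture of Brown.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

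Let $f$ be a transcendental entire function. Its \emph{Julia set} $J(f)$ consists of the points near which the iterates $f^n$ do not form a normal family, and its \emph{escaping set} $I(f)$ consists of the points whose orbits tend to infinity. In the simplest examples, such as $\lambda e^z$ with $0<\lambda<1/e$, the Julia set is a union of curves to infinity, called \emph{hairs}. Aarts and Oversteegen \cite{AO} showed that, in these examples, a homeomorphism of the plane straightens all hairs at once. This led to the following notion.

\begin{defn}[Cantor bouquet]
 A \emph{straight brush} is a closed subset of $\R^2$ of the form $\bigcup_{y\in Y}[t_y,\infty)\times\{y\}$. Here $Y$ is a dense subset of $\R\setminus\mathbb{Q}$, $t_y\geq0$, and each endpoint $(t_y,y)$ is a limit of other endpoints both from above and from below. The image of a straight brush under a homeomorphism of the plane is a \emph{Cantor bouquet}.
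\end{defn}

We write $S(f)$ for the closure of the set of critical and finite asymptotic values of $f$. The \emph{Eremenko--Lyubich class} $\B$ consists of the transcendental entire functions for which $S(f)$ is bounded. It is closed under composition, and $I(f)\subset J(f)$ for all $f\in\B$ \cite{EL}. A function $f\in\B$ is of \emph{disjoint type} if $S(f)$ lies in the immediate basin of an attracting fixed point. It has \emph{finite order} if $\log\log M(r,f)=O(\log r)$, where $M(r,f)=\max_{|z|=r}|f(z)|$.

Bara\'nski \cite{Ba} and Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{RRRS} proved that the Julia set of a disjoint-type function of finite order is a union of hairs. Bara\'nski, Jarque and Rempe then identified its topology.

\begin{thm}[{\cite[Theorem 1.5]{BJR}}]\label{thm:BJR}
 If a disjoint-type function $f$ is a composition of finitely many finite-order members of $\B$, then $J(f)$ is a Cantor bouquet.
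\end{thm}

Pardo-Sim\'on and Rempe \cite{PR} have since characterized Cantor bouquet Julia sets in dynamical terms. However, as far as we know, finite order has remained the weakest bound on $M(r,f)$ known to imply that the Julia set is a Cantor bouquet, or even a union of hairs. The same is true of the \emph{strong Eremenko conjecture} \cite{E} in the class $\B$; this is the statement that every point of $I(f)$ can be joined to infinity by a curve in $I(f)$. Some bound is needed, since there are counterexamples with $\log\log M(r,f)=(\log r)^{1+o(1)}$ \cite[Section 8]{RRRS}. Brown \cite{Br} has constructed such examples with explicit control of the $o(1)$ term.

The purpose of this article is to find the exact dividing line.

\begin{defn}[Tame gauges]\label{defn:tame}
 A \emph{gauge} is a nondecreasing function $\Phi\colon[1,\infty)\to[1,\infty)$ such that $t\leq\Phi(t)=O(t^{\mu})$ for some $\mu\geq1$. We set
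 \[ \B_\Phi:=\{f\in\B:\ \log\log M(r,f)=O(\Phi(\log r))\text{ as }r\to\infty\}. \]
 A \emph{chain} for $\Phi$ is a sequence $(x_n)_{n\geq0}$ in $[1,\infty)$ such that the numbers
 \[ d_0:=x_0,\qquad d_{n+1}:=x_{n+1}e^{d_n} \]
 satisfy $\log d_{n+1}=O(\Phi(x_n))$. The gauge $\Phi$ is \emph{tame} if it has no chain.
\end{defn}

The gauge $\Phi(t)=t$, which describes finite order, is tame. Indeed, a chain would satisfy $d_n\leq\log d_{n+1}=O(x_n)$, whereas $d_n/x_n=e^{d_{n-1}}\to\infty$. So our main theorem contains Theorem~\ref{thm:BJR}.

\begin{thm}[Cantor bouquets for tame growth]\label{thm:bouquet}
 Let $\Phi$ be a tame gauge. If a disjoint-type function $f$ is a composition of finitely many members of $\B_\Phi$, then $J(f)$ is a Cantor bouquet.
\end{thm}

For every other gauge the conclusion fails, even without taking compositions.

\begin{thm}[Sharpness]\label{thm:sharp}
 If the gauge $\Phi$ is not tame, then there is a disjoint-type function $f\in\B_\Phi$ such that $J(f)$, and hence $I(f)$, contains no curve to infinity.
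\end{thm}

For regular gauges, the following test usually decides which theorem applies.

\begin{prop}[A test for tameness]\label{prop:test}
 Let $\Phi$ be a gauge with $\Phi(t)=t^{1+\Theta(t)}$ for large $t$, where $\Theta$ is positive, nonincreasing and tends to $0$, and $t^{\Theta(t)}$ is nondecreasing. Put
 \[ Q_\beta(t):=\Theta(t)\cdot(\log t)^{\beta\Theta(\log t)}. \]
 \begin{enumerate}
  \item If $Q_1(t)$ is bounded as $t\to\infty$, then $\Phi$ is tame.
  \item If $\liminf_{t\to\infty}Q_\beta(t)>0$ for some $\beta\in(0,1)$, then $\Phi$ is not tame.
 \end{enumerate}
\end{prop}

For example, let $0<\alpha<1$. Part (1) applies to $\Theta(t)=(\log t)^{\alpha-1}$. Thus, in Theorem~\ref{thm:BJR}, finite order can be replaced by
\[ \log\log M(r,f)=O\bigl(\log r\cdot\exp((\log\log r)^{\alpha})\bigr). \]
Part (2) applies to $\Theta(t)=\exp(-(\log\log t)^{\alpha})$. Whenever $\Phi(t)/t$ is unbounded, $\B_\Phi$ contains disjoint-type functions that are not covered by Theorem~\ref{thm:BJR}; see Proposition~\ref{prop:new}.

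By results of Pardo-Sim\'on \cite{P}, Theorem~\ref{thm:bouquet} has consequences for functions that are not of disjoint type. These extend \cite[Theorem 1.2]{RRRS} and \cite[Theorem 1.6]{BJR}. Write $J_R(f):=\{z\in J(f):|f^n(z)|\geq R\text{ for all }n\geq1\}$.

\begin{thm}[Hairs and absorbing bouquets]\label{thm:general}
 Let $\Phi$ be a tame gauge, and let $f$ be a composition of finitely many members of $\B_\Phi$.
 \begin{enumerate}
  \item Every point of $I(f)$ is joined to infinity by a curve on which $f^n\to\infty$ uniformly.
  \item For every $R>0$ there are $R'>0$ and a Cantor bouquet $X$ such that $f(X)\subset X$ and $J_{R'}(f)\subset X\subset J_R(f)$.
 \end{enumerate}
\end{thm}

\begin{cor}\label{cor:equiv}
 For a gauge $\Phi$, the following are equivalent:
 \begin{enumerate}
  \item $\Phi$ is tame;
  \item $J(f)$ is a Cantor bouquet for every $f\in\B_\Phi$ of disjoint type;
  \item the strong Eremenko conjecture holds for every $f\in\B_\Phi$.
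 \end{enumerate}
\end{cor}

The equivalence of (2) and (3) has no analogue for individual functions: the Julia set of a disjoint-type function can be a union of hairs without being a Cantor bouquet \cite[Theorem 1.1]{PR}.

The quantity $Q_1$ is due to Brown, who conjectured in \cite[Section 1]{Br} that the strong Eremenko conjecture holds in $\B_\Phi$ when $Q_1(t)\to0$. Proposition~\ref{prop:test} and Theorem~\ref{thm:general} prove this, assuming only that $Q_1$ is bounded.

\begin{remark}
 In the arXiv version of \cite{Br}, Theorem 1.1 asserts that counterexamples exist whenever $Q_1(t)\to\infty$. Our results confirm this when $Q_1$ is replaced by $Q_\beta$ with $\beta<1$, which covers Brown's examples $\Theta(t)=(\log\log t)^{-\alpha}$. For $\beta=1$ an additional hypothesis is needed: Example~\ref{ex:border} gives a tame gauge with $Q_1(t)\to\infty$. Our proofs do not rely on any result of \cite{Br}.
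\end{remark}

To prove Theorem~\ref{thm:bouquet}, we verify the \emph{head-start condition} of \cite{RRRS}, which yields a Cantor bouquet by \cite{BJR}. We use a polynomial head start in place of the linear one that is used for finite order. Such a head start persists under iteration for every gauge. The main point is that two orbits with the same address, neither of which ever gains a head start over the other, produce a chain. Conversely, a chain tells us where to place the wiggles in a tract of the kind introduced in \cite[Section 6]{RRRS}. As in \cite{Br}, we regulate the growth by narrow gates, and pass to an entire function using a theorem of Bishop \cite{Bi}.

\subsection*{Organization of the paper}
Section~\ref{sec:gauges} concerns gauges and contains the proof of Proposition~\ref{prop:test}. Section~\ref{sec:log} provides estimates in logarithmic coordinates, from which we deduce Theorem~\ref{thm:bouquet} in Section~\ref{sec:proof}. The tracts constructed in Section~\ref{sec:tracts} are used to prove Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:general} treats functions that are not of disjoint type.

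\subsection*{Basic notation}
All closures are taken in $\C$. Hyperbolic metrics have curvature $-1$, and $\dist_U$ is the hyperbolic distance in a domain $U$. For $z\in\C$ we put
\[ h(z):=1+\max(\re z,0). \]

\section{Tame gauges}\label{sec:gauges}

In this section we write $\psi(t):=\Phi(t)/t$.

\begin{lem}[A sufficient condition]\label{lem:sufficient}
 Suppose that $\psi(t)$ is nondecreasing for large $t$ and that, for every $C\geq1$,
 \[ \log\psi\bigl(e^{C\Phi(x)}\bigr)=O(x)\quad\text{as }x\to\infty. \]
 Then $\Phi$ is tame.
\end{lem}
\begin{proof}
 Suppose that $(x_n)$ is a chain, with $\log d_{n+1}\leq C\Phi(x_n)$ for all $n$. Then $x_{n+1}\leq e^{C\Phi(x_n)}$ and $d_n\leq C\Phi(x_n)$. Since $d_n\to\infty$, also $x_n\to\infty$. For large $n$, we get
 \[ e^{d_n}=\frac{d_{n+1}}{x_{n+1}}\leq C\psi(x_{n+1})\leq C\psi\bigl(e^{C\Phi(x_n)}\bigr). \]
 So $d_n=O(x_n)$, which contradicts $d_n/x_n=e^{d_{n-1}}\to\infty$.
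\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
 Note that $Q_\beta(t)=\Theta(t)\psi(\log t)^\beta$. If $x$ is large, $C\geq1$ and $t=e^{C\Phi(x)}$, then
 \[ \log\psi(t)=\Theta(t)\log t=Q_1(t)\,\frac{Cx\psi(x)}{\psi(C\Phi(x))}\leq CQ_1(t)\,x. \]
 Hence (1) follows from Lemma~\ref{lem:sufficient}.

 For (2), suppose that $Q_\beta(t)\geq c>0$ for large $t$. As $\Theta\to0$, this forces $\psi\to\infty$. Let $\eta:=(1-\beta)/2$. Since $\Theta$ is nonincreasing, $\psi(\Phi(x))\leq\Phi(x)^{\Theta(x)}=\psi(x)^{1+\Theta(x)}$. So there is $x_0$ such that, for $x\geq x_0$,
 \[ \eta\log\psi\bigl(e^{\Phi(x)}\bigr)=\eta\,\Theta\bigl(e^{\Phi(x)}\bigr)\,x\psi(x)\geq\eta c\,x\,\psi(x)^{1-\beta-\beta\Theta(x)}\geq x\psi(x)^\eta. \]
 Define $x_{n+1}:=e^{\Phi(x_n)}$. By the last inequality and induction, $d_n\leq x_n\psi(x_n)^\eta$ for all $n$. Therefore $\log d_{n+1}=\Phi(x_n)+d_n\leq2\Phi(x_n)$, and $(x_n)$ is a chain.
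\end{proof}

The following gauge lies between the two cases of Proposition~\ref{prop:test}. It is not needed later.

\begin{ex}[A borderline gauge]\label{ex:border}
 Let $\Phi(t):=t^2$ for $1\leq t\leq e$, and
 \[ \Phi(t):=t\exp\bigl(\Phi^{-1}(\log t)\bigr)\quad\text{for }t\geq e. \]
 This formula extends $\Phi$ from $[1,a]$ to $[1,e^a]$ whenever $a\geq e$, so it defines an increasing homeomorphism of $[1,\infty)$. The function $\psi$ increases strictly to $\infty$. For $t\geq e$ and $x=\Phi^{-1}(\log t)$ we have $\Theta(t)=x/\Phi(x)=1/\psi(x)$, which decreases to $0$. In particular, $\Phi$ is a gauge. It is tame by Lemma~\ref{lem:sufficient}, because $\Phi(Cx)\geq C\Phi(x)$ gives
 \[ \log\psi\bigl(e^{C\Phi(x)}\bigr)=\Phi^{-1}(C\Phi(x))\leq Cx. \]

 On the other hand, let $t$ be large and put $s:=\log\psi(x)=\Phi^{-1}(\log x)$. Then $\log\Phi(x)=\Phi(s)+s$, and so
 \[ \log Q_1(t)=\log\psi(\Phi(x))-\log\psi(x)=\Phi^{-1}(\Phi(s)+s)-s. \]
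 For each fixed $k>0$,
 \[ \Phi(s+k)\leq(s+k)^{1+\Theta(s)}\leq\Phi(s)(1+k/s)^2=\Phi(s)+o(s). \]
 Thus $\log Q_1(t)\geq k$ for large $t$. That is, $Q_1(t)\to\infty$.
\end{ex}

\section{Logarithmic coordinates and compositions}\label{sec:log}

We first recall some standard facts; see \cite{EL} and \cite[Section 3]{BJR}. Let $f\in\B$, and let $D$ be a bounded Jordan domain containing $S(f)$, $0$ and $f(0)$. Put
\[ H:=\exp^{-1}(\C\setminus\ol D),\qquad \T:=\exp^{-1}\bigl(f^{-1}(\C\setminus\ol D)\bigr). \]
A \emph{logarithmic transform} of $f$ is a $2\pi i$-periodic holomorphic map $F\colon\T\to H$ with $\exp\circ F=f\circ\exp$. It extends continuously to $\ol\T$. The domain $H$ contains a right half-plane, and real parts are bounded below on $\T$. The components of $\T$, called \emph{tracts}, are unbounded Jordan domains with disjoint closures, and every compact set meets only finitely many of them. The set $f^{-1}(D)$ is connected and simply connected.

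Each tract $T$ is mapped conformally onto $H$ and is disjoint from its translates by nonzero multiples of $2\pi i$. So $T$ contains no disk of radius greater than $\pi$, and by Koebe's theorem its hyperbolic density satisfies
\begin{equation}\label{eq:density}
 \rho_T\geq\frac1{2\pi}.
\end{equation}

If $f(\ol D)\subset D$, then $\ol\T\subset H$, and $F$ is said to be of \emph{disjoint type}. Let $J(F)$ be the set of points whose orbits stay in $\ol\T$. In this case $J(f)=\exp(J(F))$, and $F$ expands the hyperbolic metric of $H$ by at least a fixed factor $\Lambda>1$ \cite[Lemma 3.1]{BJR}. A domain $D$ with $f(\ol D)\subset D$ exists whenever $f$ is of disjoint type and $0\notin J(f)$; see \cite[Section 2]{PR}. Two points $z,w\in J(F)$ have the \emph{same address} if, for every $k\geq0$, the points $F^k(z)$ and $F^k(w)$ lie in the closure of a common tract.

\subsection*{Compositions}
In this section and the next, we fix a gauge $\Phi$, with exponent $\mu$, and a disjoint-type function $f=f_p\circ\dots\circ f_1$ with $f_j\in\B_\Phi$.

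Let $a_0$ be the attracting fixed point of $f$, and let $a_j:=f_j(a_{j-1})$. We replace $f_j$ by $z\mapsto f_j(z+a_{j-1})-a_j$, which conjugates $f$ by a translation. We then have $f_j\in\B$, $f_j(0)=0$ and
\begin{equation}\label{eq:shifted}
 \log\log M(e^t,f_j)=O(\Phi(t+1))\quad\text{as }t\to\infty.
\end{equation}
This is the only form of the growth condition that will be used.

\begin{lem}[Factorization]\label{lem:factor}
 There are logarithmic transforms $F_j\colon\T_j\to H_j$ of the functions $f_j$ such that $\ol{\T_{j+1}}\subset H_j$ for all $j$, with indices taken modulo $p$, and such that $F:=F_p\circ\dots\circ F_1$ is a disjoint-type logarithmic transform of $f$.
\end{lem}
\begin{proof}
 We use the fact that $S(g)\cup g(S(k))\subset S(g\circ k)$ for transcendental entire functions $g$ and $k$. To see this, let $U$ be a disk disjoint from $S(g\circ k)$, and let $V$ be a component of $g^{-1}(U)$. The set $k^{-1}(V)$ is nonempty, and $g\circ k$ maps each of its components $V'$ conformally onto $U$. The map $k\circ(g\circ k|_{V'})^{-1}\circ g$ is the identity on $k(V')$, and hence on $V$. So $g\colon V\to U$ and $k\colon V'\to V$ are conformal isomorphisms. Therefore $U$ meets neither $S(g)$ nor $g(S(k))$.

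 Choose a bounded Jordan domain $D\supset S(f)\cup\{0\}$ with $f(\ol D)\subset D$. Define compact sets by $K_0:=\ol D$ and $K_j:=S(f_j)\cup f_j(K_{j-1})$. They all contain $0$, and $K_p\subset S(f)\cup f(\ol D)\subset D$ by the above fact.

 Set $D_p:=D_0:=D$. Suppose that $1\leq j<p$ and that $D_{j+1}\supset K_{j+1}$ has been chosen. Then $f_{j+1}^{-1}(D_{j+1})$ is a simply connected domain containing $K_j$, so it contains the closure of a bounded Jordan domain $D_j\supset K_j$. In this way we obtain
 \[ S(f_j)\cup\{0\}\subset D_j\quad\text{and}\quad f_j(\ol{D_{j-1}})\subset D_j\qquad(1\leq j\leq p). \]
 Let $F_j$ be a logarithmic transform of $f_j$ with respect to $D_j$. The second inclusion gives $\ol{\T_j}\subset H_{j-1}$. It also shows that if $f(e^z)\notin\ol D$, then $f_j\circ\dots\circ f_1(e^z)\notin\ol{D_j}$ for every $j$. So $F$ is defined exactly on $\exp^{-1}(f^{-1}(\C\setminus\ol D))$, as required.
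\end{proof}

From now on we extend the indices periodically, so that $F_{j+p}=F_j$. We call $(z,w)$ a \emph{$j$-pair} if $z$ and $w$ lie in the closure of one tract of $F_j$, while $F_j(z)$ and $F_j(w)$ lie in the closure of one tract of $F_{j+1}$. Since $\ol{\T_{j+1}}\subset H_j$, the points $z$ and $w$ then lie in the tract itself.

By connectedness and continuity, $F_{j-1}\circ\dots\circ F_1$ maps the closure of a tract of $F$ into the closure of a single tract of $F_j$, for $1\leq j\leq p$. Suppose that $z,w$ lie in the closure of one tract of $F$, and that the same is true of $F(z),F(w)$. Then it follows that the successive images of $(z,w)$ form a $1$-pair, a $2$-pair, and so on up to a $p$-pair.

\subsection*{Estimates}
Parts (2) and (4) of the next lemma are modelled on the bounded slope and exponential separation estimates of \cite{RRRS}. The factor in front of the exponential in (4) will be essential.

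\begin{lem}[Growth, slope and separation]\label{lem:estimates}
 There is $A\geq1$ such that $\Phi(t)\leq At^\mu$ for $t\geq1$, and such that the following hold for all $j$.
 \begin{enumerate}
  \item If $z\in\ol{\T_j}$, then $\log h(F_j(z))\leq A\Phi(h(z))$.
  \item If $z$ and $w$ lie in the closure of one tract of $F_j$, then
   \[ |z-w|\leq A\max(h(z),h(w))^\mu. \]
  \item If $a,b\in\ol{\T_{j+1}}$, then
   \[ \dist_{H_j}(a,b)\leq A+2\log\Bigl(1+\frac{|a-b|}{\min(h(a),h(b))}\Bigr). \]
  \item If $(z,w)$ is a $j$-pair with $|z-w|\geq A$, then
   \[ |F_j(z)-F_j(w)|\geq\min\bigl(h(F_j(z)),h(F_j(w))\bigr)\cdot e^{|z-w|/A}. \]
 \end{enumerate}
\end{lem}
\begin{proof}
 Each statement remains true when $A$ is increased, so we may treat each statement and each $j$ separately. Fix $q\geq1$ with $\{\re z>q\}\subset H_j$.

 (1) As $\re F_j(z)=\log|f_j(e^z)|$, this follows from \eqref{eq:shifted} and the fact that $f_j$ is bounded on bounded sets. Let $A_1$ be the constant so obtained.

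 (2) Fix a tract $T_0$ of $F_j$, and let $\Gamma(s)\in T_0$ be the preimage of $q+e^s$, for $s\geq0$. The curve $s\mapsto q+e^s$ has hyperbolic speed at most $1$ in $H_j$, so $|\Gamma'|\leq2\pi$ by \eqref{eq:density}. By (1), we have $s\leq A_1\Phi(h(\Gamma(s)))$. Extend the curve by $\Gamma(s):=\Gamma(0)+s$ for $s<0$. Then $\re\Gamma(s)\to\pm\infty$ as $s\to\pm\infty$, and
 \begin{equation}\label{eq:Gamma}
  |\im\Gamma(s)-\im\Gamma(0)|\leq2\pi A_1\Phi(h(\Gamma(s)))\quad\text{for all }s\in\R.
 \end{equation}
 The added ray meets $\ol{\T_j}$ in a compact set, so $\Gamma$ meets only finitely many tracts, say $N$. Since the translates of a tract are distinct tracts, every tract meets at most $N$ of the curves $\Gamma+2\pi ik$, $k\in\Z$.

 Let $z,w$ lie in a tract $T$, with $\im z\leq\im w$, and put $t:=\max(h(z),h(w))$. Join $z$ to $w$ by a path in $T$, and add the vertical rays going down from $z$ and up from $w$. The resulting curve must meet every $\Gamma+2\pi ik$. If
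 \[ \im z+2\pi A_1\Phi(t)<\im\Gamma(0)+2\pi k<\im w-2\pi A_1\Phi(t), \]
 then \eqref{eq:Gamma} shows that the intersection is not on the rays, and therefore lies in $T$. So there are at most $N$ such integers $k$, and
 \[ \im w-\im z\leq4\pi A_1\Phi(t)+2\pi(N+1). \]
 Also $|\re z-\re w|=O(t)$, since real parts are bounded below on $\T_j$. This proves (2) for points of $T$, and by continuity for points of $\ol T$.

 (3) Put $a^*:=\max(\re a,2q)+i\im a$, and define $b^*$ likewise. Modulo $2\pi i$, the set $\ol{\T_{j+1}}\cap\{\re z\leq2q\}$ is a compact subset of $H_j$. Hence $\dist_{H_j}(a,a^*)$ and $\dist_{H_j}(b,b^*)$ are uniformly bounded. Let $m:=\min(h(a),h(b))$. Then $\re a^*-q$ and $\re b^*-q$ are at least $m/3$, and $|a^*-b^*|\leq|a-b|$. So the hyperbolic distance $\ell$ between $a^*$ and $b^*$ in $\{\re z>q\}$ satisfies
 \[ e^{\ell/2}\leq1+2\sinh\frac\ell2=1+\frac{|a^*-b^*|}{\sqrt{(\re a^*-q)(\re b^*-q)}}\leq3\Bigl(1+\frac{|a-b|}m\Bigr). \]
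 As $\dist_{H_j}(a^*,b^*)\leq\ell$, we obtain (3), with some constant $A_3$.

 (4) Let $a=F_j(z)$ and $b=F_j(w)$. By \eqref{eq:density}, $\dist_{H_j}(a,b)\geq|z-w|/(2\pi)$. So (3) gives
 \[ |a-b|\geq\min(h(a),h(b))\cdot\bigl(e^{|z-w|/(4\pi)-A_3/2}-1\bigr), \]
 which implies (4) when $A$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:bouquet}}\label{sec:proof}

The topological part of the proof is supplied by the following definition and theorem.

\begin{defn}[Head-start condition \cite{RRRS,BJR}]\label{defn:headstart}
 Let $\phi\colon\R\to\R$ be continuous and nondecreasing, with $\phi(t)>t$ for all $t$. Say that $w$ is \emph{ahead of} $z$ if $\re w>\phi(\re z)$. A logarithmic transform $F$ satisfies the \emph{uniform head-start condition} for $\phi$ if the following hold.
 \begin{enumerate}
  \item Let $T,T'$ be tracts, and let $z,w\in\ol T$ with $F(z),F(w)\in\ol{T'}$. If $w$ is ahead of $z$, then $F(w)$ is ahead of $F(z)$.
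  \item If $z\neq w$ have the same address, then for some $k\geq0$ one of the points $F^k(z)$, $F^k(w)$ is ahead of the other.
 \end{enumerate}
\end{defn}

\begin{thm}[{\cite[Corollary 6.3]{BJR}}]\label{thm:headstart}
 If a disjoint-type logarithmic transform $F$ satisfies the uniform head-start condition for some $\phi$, then $\exp(J(F))$ is a Cantor bouquet.
\end{thm}

Let $F$ be as in Lemma~\ref{lem:factor} and $A$ as in Lemma~\ref{lem:estimates}. Choose $K\geq A$ so large that, with $B:=KA+1$,
\begin{equation}\label{eq:K}
 \exp\Bigl(\frac K{A\mu}-A\mu\Bigr)>AB.
\end{equation}
We use the function $\phi(t):=Bh(t)^\mu-1$. Thus $w$ is ahead of $z$ if and only if $h(w)>Bh(z)^\mu$.

\begin{prop}[Gaining and keeping a head start]\label{prop:gain}
 Let $(z,w)$ be a $j$-pair with $|z-w|\geq K\Phi(h(z))$. Then $F_j(w)$ is ahead of $F_j(z)$. In particular, this holds for every $j$-pair in which $w$ is ahead of $z$.
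\end{prop}
\begin{proof}
 Write $z':=F_j(z)$, $w':=F_j(w)$ and $P:=\Phi(h(z))\geq1$. By Lemma~\ref{lem:estimates}(4), $|z'-w'|\geq e^{KP/A}$. Using part (2) of that lemma for $F_{j+1}$, then \eqref{eq:K}, and then part (1), we find
 \[ \max(h(z'),h(w'))\geq\frac1A\,e^{KP/(A\mu)}>Be^{A\mu P}\geq Bh(z')^\mu. \]
 The maximum must therefore be $h(w')$, and so $w'$ is ahead of $z'$.

 If $w$ is ahead of $z$, then $|z-w|\geq h(w)-h(z)\geq KA\,h(z)^\mu\geq K\Phi(h(z))$. This gives the last claim.
\end{proof}

Tameness enters only in the next step.

\begin{prop}[Orbits without a head start]\label{prop:chain}
 Let $z\neq w$ be points of $J(F)$ with the same address. Suppose that, for every $k$, neither of the points $F^k(z)$, $F^k(w)$ is ahead of the other. Then $\Phi$ has a chain.
\end{prop}
\begin{proof}
 Put $z_0:=z$ and $z_n:=F_n(z_{n-1})$, and define $w_n$ likewise. Then $(z_n,w_n)$ is an $(n+1)$-pair, and $z_{kp}=F^k(z)$. Let
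 \[ \delta_n:=|z_n-w_n|\quad\text{and}\quad x_n:=\min(h(z_n),h(w_n)). \]
 If $\delta_n\geq K\Phi(x_n)$ for some $n$, then by Proposition~\ref{prop:gain} one orbit is ahead of the other at all later times, contrary to our assumption. Together with Lemma~\ref{lem:estimates}(1), this shows that
 \begin{equation}\label{eq:upper}
  \delta_n\leq K\Phi(x_n)\quad\text{and}\quad\log x_{n+1}\leq A\Phi(x_n)\qquad\text{for all }n.
 \end{equation}

 The inverse branches of $F$ contract the hyperbolic distance of $H=H_p$ by the factor $1/\Lambda$. So $\dist_H(z_{kp},w_{kp})\geq\Lambda^k\dist_H(z,w)\to\infty$, and $\delta_{kp}\to\infty$ by Lemma~\ref{lem:estimates}(3). Applying part (4) at most $p-1$ times, we see that $\delta_n\to\infty$. Choose $n_0$ such that $\delta_n\geq2A\log(2A)$ for $n\geq n_0$. Then, again by part (4),
 \[ \delta_{n+1}\geq x_{n+1}e^{\delta_n/A}\qquad(n\geq n_0). \]

 Define $d_{n_0}:=0$ and $d_{n+1}:=x_{n+1}e^{d_n}$ for $n\geq n_0$. We claim that $d_n\leq\delta_n/(2A)$. This is clear for $n=n_0$, and if it holds for $n$, then
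 \[ d_{n+1}\leq x_{n+1}e^{\delta_n/(2A)}\leq\delta_{n+1}e^{-\delta_n/(2A)}\leq\frac{\delta_{n+1}}{2A}. \]
 By \eqref{eq:upper}, it follows that
 \[ \log d_{n+1}=\log x_{n+1}+d_n\leq(A+K)\Phi(x_n). \]
 Since $d_{n_0+1}=x_{n_0+1}$, the sequence $(x_{n_0+1+n})_{n\geq0}$ is a chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bouquet}]
 Condition (1) of Definition~\ref{defn:headstart} follows from $p$ applications of Proposition~\ref{prop:gain}. As $\Phi$ is tame, condition (2) follows from Proposition~\ref{prop:chain}. By Theorem~\ref{thm:headstart}, $J(f)=\exp(J(F))$ is a Cantor bouquet.
\end{proof}

\section{Tracts with gates and wiggles}\label{sec:tracts}

We now turn to the construction of examples; the symbols $f$ and $F$ take on new meanings. The data are integers $r_n,R_n$ and real numbers $\lambda_n$, defined for $n\geq n_0$, such that
\begin{equation}\label{eq:data}
 r_{n}\geq10,\qquad R_n\geq r_n+10,\qquad r_{n+1}\geq R_n+10,\qquad\lambda_n\geq2\pi.
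\end{equation}
Let $\alpha$ be the polygonal arc obtained from $[1,\infty)$ by replacing each segment $[R_n,R_n+1]$ with the path whose successive vertices are
\[ R_n,\quad R_n+i,\quad r_n+3+i,\quad r_n+3+2i,\quad R_n+1+2i,\quad R_n+1. \]
This detour is the $n$-th \emph{wiggle}. Take the union of all open squares of side $1/2$, with sides parallel to the axes, that are centered on $\alpha$. From this union remove the sets
\[ \{x+iy:\ r_n\leq x\leq r_n+1,\ |y|\geq\eps_n\},\qquad\text{where }\eps_n:=\frac\pi{2\lambda_n}\leq\frac14. \]
The result is an unbounded Jordan domain $T\subset\{x+iy:x>3/4,\ -1/4<y<9/4\}$. Before each wiggle it has a \emph{gate} of length $1$ and width $2\eps_n$.

Let $F$ be the conformal map of $T$ onto the right half-plane with $F(3/4)=0$, $F(\infty)=\infty$ and $|F(1)|=1$. Then $G:=\log F$ maps $T$ onto the strip $\{|\im\zeta|<\pi/2\}$, and takes the upper and lower boundary curves of $T$ to the upper and lower boundary lines. We need to know the effect of a gate on $G$ up to an additive error. The following classical type of estimate provides this.

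\begin{lem}[Straight channels]\label{lem:channel}
 Let $U=\{x+iy:a<x<b,\ |y|<\eps\}$, where $b-a\geq2\eps$. Let $g$ be holomorphic on $U$ with $|\im g|<\pi/2$, and suppose that $\im g$ tends to $\pi/2$ on the upper side and to $-\pi/2$ on the lower side. Then
 \[ \Bigl|g(z)-g(w)-\frac\pi{2\eps}(z-w)\Bigr| \]
 is bounded by an absolute constant, for all $z,w\in U$ with real parts in $[a+\eps,b-\eps]$.
\end{lem}
\begin{proof}
 We may assume that $a=0$ and $\eps=1$. The harmonic function $u(z)=\im(g(z)-\pi z/2)$ is bounded by $\pi$ and vanishes on the horizontal sides. Hence it has an expansion
 \[ u(x+iy)=\sum_{k\geq1}\bigl(c_ke^{-k\pi x/2}+c_k'e^{-k\pi(b-x)/2}\bigr)\sin\frac{k\pi(y+1)}2, \]
 in which each bracket has modulus at most $2\pi$. Letting $x\to0$ and $x\to b$, and using $e^{-k\pi b/2}<1/2$, we get $|c_k|,|c_k'|\leq4\pi$. So, for $1\leq x\leq b-1$,
 \[ |g'(z)-\pi/2|=|\nabla u(z)|=O\bigl(e^{-\pi x/2}+e^{-\pi(b-x)/2}\bigr). \]
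 Now integrate along a horizontal and a vertical segment.
\end{proof}

We use the notation
\[ b_n:=\log\lambda_n+\sum_{n_0\leq k<n}(\lambda_k+R_k),\qquad I_n:=\{r_n+2\}\cup[R_n+2,\,r_{n+1}-1]. \]
For $t\in I_n$, the set $\sigma(t):=T\cap\{\re z=t\}$ is a single segment. It is the midline of a square in $T$, of side $1/2$, whose horizontal sides lie on $\partial T$.

\begin{prop}[Size of $F$]\label{prop:size}
 There is an absolute constant $C_0$ such that, for all $t\in I_n$ and $z\in T$,
 \begin{align*}
  \re z\leq t\ &\Longrightarrow\ \log|F(z)|\leq\lambda_n+C_0(t+b_n),\\
  \re z\geq t\ &\Longrightarrow\ \log|F(z)|\geq\lambda_n-C_0(t+b_n).
 \end{align*}
\end{prop}
\begin{proof}
 We follow $\re G$ along $\alpha$ from $1$, where it vanishes, to $t$. By the Schwarz--Pick lemma, $|G'(z)|\leq2/\dist(z,\partial T)$.

 By Lemma~\ref{lem:channel}, the segment $[r_k+\eps_k,r_k+1-\eps_k]$ contributes $\lambda_k+O(1)$. For $x\in[r_k-1/4,r_k+\eps_k]$ we have $\dist(x,\partial T)\geq\max(\eps_k,r_k-x)$, so this segment contributes $O(\log\lambda_k)$. The same holds for $[r_k+1-\eps_k,r_k+5/4]$. On the rest of the path, $|G'|\leq8$, and its length is at most $3t+2\sum_{k<n}R_k$. The path passes exactly through the gates with $k\leq n$. Therefore $\re G(t)=\lambda_n+O(t+b_n)$.

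 By Lemma~\ref{lem:channel} again, the oscillation of $\re G$ on $\sigma(t)$ is $O(1)$. So, for a suitable $C_0$, the set $G(\sigma(t))$ lies in $\{|\re\zeta-\lambda_n|\leq C_0(t+b_n)\}$. Each of the two half-strips outside this band is connected, and hence lies in the image of one of the sets $T\cap\{\re z<t\}$ and $T\cap\{\re z>t\}$. By the normalization of $F$, the left half-strip lies in the image of the first set, and the right half-strip in that of the second. Both claims follow.
\end{proof}

\subsection*{From the tract to an entire function}
We use the following special case of Bishop's theorem on models.

\begin{thm}[{\cite[Theorem 1.1]{Bi}}]\label{thm:bishop}
 Let $\Omega$ be an unbounded Jordan domain, and let $\tau$ map $\Omega$ conformally onto the right half-plane, with $\tau(\infty)=\infty$. Then there are $f\in\B$ and a quasiconformal homeomorphism $\theta\colon\C\to\C$ such that $f\circ\theta=e^\tau$ on $\{z\in\Omega:\re\tau(z)>2\}$, and $|f\circ\theta|\leq e^2$ on the rest of the plane.
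\end{thm}

As $\exp$ is injective on $\ol T$, we may apply this with $\Omega=\exp(T)$ and $\tau(e^z)=F(z)$. Let $\Delta$ be a disk about $0$, of radius greater than $e^2$, that contains $S(f)$. We may postcompose $\theta$ with an affine map and precompose $f$ with its inverse; this does not change $S(f)$. So we can assume that $\theta(0)=0$ and that the image of the unit disk under $\theta$ contains $\ol\Delta$. Since $\Omega$ does not meet the unit disk, $f(\ol\Delta)\subset\Delta$. Hence $f$ is of disjoint type, and $|f|>e^2$ on $J(f)$.

Lift $\theta$ to a quasiconformal map $\Psi\colon\C\to\C$ with $\exp\circ\Psi=\theta\circ\exp$; it commutes with translation by $2\pi i$. Extend $F$ periodically to $T+2\pi i\Z$. Then, for all $z\in\C$,
\begin{equation}\label{eq:model}
 |f(e^{\Psi(z)})|>e^2\quad\Longrightarrow\quad z\in T+2\pi i\Z\ \text{ and }\ f(e^{\Psi(z)})=e^{F(z)}.
\end{equation}
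The map $\Psi$ is quasisymmetric, and $|\Psi(z+2\pi i)-\Psi(z)|=2\pi$. So $|\Psi(z)-\Psi(w)|$ is uniformly bounded for $|z-w|\leq2\pi$, and the same applies to $\Psi^{-1}$. Consequently there is $L\geq1$ such that
\begin{equation}\label{eq:Psi}
 |\Psi^{\pm1}(z)|\leq L(|z|+1)\quad\text{and}\quad|\re\Psi^{\pm1}(z)|\leq L(|\re z|+1)\qquad(z\in\C).
\end{equation}
For the second inequality, first translate $z$ so that $|\im z|\leq\pi$.

\begin{lem}[Growth of $f$]\label{lem:growth}
 Let $\Phi$ be a gauge. Suppose that there are numbers $x_n\geq1$ with $x_n=o(r_n)$ and $\lambda_n+R_n+b_n=O(\Phi(x_n))$. Then $f\in\B_\Phi$.
\end{lem}
\begin{proof}
 Let $t$ be large, and choose $n$ with $r_n-1<2Lt\leq r_{n+1}-1$. Then $x_n\leq t$. Suppose that $|\zeta|=e^t$ and $|f(\zeta)|>e^2$. By \eqref{eq:model} and \eqref{eq:Psi}, $f(\zeta)=e^{F(z)}$ for some $z\in T$ with $\re z\leq2Lt$. We apply Proposition~\ref{prop:size} at the point $\max(2Lt,R_n+2)\in I_n$, and obtain
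 \[ \log\log|f(\zeta)|\leq\log|F(z)|\leq\lambda_n+C_0(2Lt+R_n+2+b_n)=O(\Phi(x_n)+t)=O(\Phi(t)).\qedhere \]
\end{proof}

As a first application, we show that Theorem~\ref{thm:bouquet} covers new functions.

\begin{prop}[Functions of infinite order]\label{prop:new}
 If $\Phi$ is a gauge and $\Phi(t)/t$ is unbounded, then $\B_\Phi$ contains a disjoint-type function that is not a composition of one or more finite-order members of $\B$.
\end{prop}
\begin{proof}
 Choose $x_n$ with $\Phi(x_n)/x_n\to\infty$, and put $r_n:=\lceil\sqrt{x_n\Phi(x_n)}\,\rceil$, $R_n:=2r_n$ and $\lambda_n:=\Phi(x_n)$. If $x_n$ increases fast enough, then \eqref{eq:data} holds and $R_n+b_n=o(\lambda_n)$. So $f\in\B_\Phi$ by Lemma~\ref{lem:growth}.

 There is $z_n\in\sigma(r_n+2)$ at which $F$ is real and positive. By Proposition~\ref{prop:size}, the point $\zeta_n=\theta(e^{z_n})$ satisfies $\log\log|f(\zeta_n)|=\log F(z_n)\sim\lambda_n$. By \eqref{eq:Psi}, $\log|\zeta_n|=O(r_n)=o(\lambda_n)$. So $f$ has infinite order.

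 Finally, suppose that $f=g\circ k$ with $g,k\in\B$. Functions in $\B$ have lower order at least $1/2$. By P\'olya's inequality, $M(r,f)\geq M(cM(r/2,k),g)$ for some $c>0$ and all large $r$. Hence $\log\log M(r,f)\geq r^{1/3}$ for large $r$, which is impossible for $f\in\B_\Phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $(x_n)$ be a chain for $\Phi$, and let $d_n$ be as in Definition~\ref{defn:tame}. We define
\[ r_n:=\bigl\lceil x_ne^{d_{n-1}/4}\bigr\rceil,\qquad R_n:=\bigl\lceil x_ne^{3d_{n-1}/4}\bigr\rceil,\qquad\lambda_n:=\log x_{n+1}+\frac{d_n}2. \]
Since $d_n=x_ne^{d_{n-1}}\to\infty$, we have
\[ x_n=o(r_n),\qquad r_n=o(R_n),\qquad R_n=o(d_n),\qquad r_{n+1}\geq e^{d_n/4}. \]
So \eqref{eq:data} holds from some index $n_0$ on. Let $T$, $F$, $f$ and $\Psi$ be the objects constructed from these data in Section~\ref{sec:tracts}.

\begin{lem}[Position of the wiggles]\label{lem:position}
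 The function $f$ belongs to $\B_\Phi$. Moreover, for all large $n$ and all $z\in T+2\pi i\Z$:
 \begin{enumerate}
  \item if $\re z\leq r_n-1$, then $|F(z)|\leq e^{-d_n/8}\,r_{n+1}$;
  \item if $\re z\geq r_n+2$, then $|F(z)|\geq e^{d_n/8}\,r_{n+1}$;
  \item if $\re z\leq R_n+2$, then $|F(z)|\leq e^{-d_n/8}\,R_{n+1}$.
 \end{enumerate}
\end{lem}
\begin{proof}
 Both $\lambda_n$ and $d_n$ are at most $\log d_{n+1}=O(\Phi(x_n))$. As $\Phi(x_n)=O(d_n^\mu)$, we have $\log\lambda_n=O(\log d_n)$. For $k<n$ we have $\lambda_k+R_k=O(\log d_{k+1})=O(\log d_n)$, uniformly in $k$. Also $n=O(\log d_n)$, since $d_{n+1}\geq e^{d_n}\geq2d_n$. Hence $b_n=O((\log d_n)^2)$, and
 \[ R_n+b_n=o(d_n). \]
 In particular, $\lambda_n+R_n+b_n=O(\Phi(x_n))$, and $f\in\B_\Phi$ by Lemma~\ref{lem:growth}.

 Now we apply Proposition~\ref{prop:size}. In case (1), the choice $t=r_n-1\in I_{n-1}$ gives $\log|F(z)|\leq\lambda_{n-1}+C_0(r_n+b_{n-1})=o(d_n)$, while $\log r_{n+1}\geq d_n/4$. In cases (2) and (3), we take $t=r_n+2$ and $t=R_n+2$, and get $\log|F(z)|\geq\lambda_n-o(d_n)$ and $\log|F(z)|\leq\lambda_n+o(d_n)$, respectively. It remains to note that
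 \[ \log r_{n+1}=\lambda_n-\frac{d_n}4+o(1)\quad\text{and}\quad\log R_{n+1}=\lambda_n+\frac{d_n}4+o(1).\qedhere \]
\end{proof}

The proof is completed by counting crossings, as in \cite[Section 6]{RRRS}. The factors $e^{\pm d_n/8}$ will absorb the distortion caused by $\Psi$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
 We know that $f\in\B_\Phi$ is of disjoint type. Suppose that $\omega\colon[0,\infty)\to J(f)$ is a curve tending to infinity. Choose a curve $\gamma_0$ with $\exp\circ\Psi\circ\gamma_0=\omega$, and set
 \[ \gamma_{k+1}:=\Psi^{-1}\circ F\circ\gamma_k. \]
 By \eqref{eq:model} and induction, $\gamma_k$ is defined, satisfies $\exp\circ\Psi\circ\gamma_k=f^k\circ\omega$, and lies in a single translate of $T$. Since $F(\infty)=\infty$, each $\gamma_k$ tends to infinity, and so $\re\gamma_k(s)\to+\infty$ as $s\to\infty$.

 Fix a large integer $m$ with $|\gamma_0(0)|\leq r_m-1$. By Lemma~\ref{lem:position}(1), \eqref{eq:Psi} and induction, $|\gamma_k(0)|\leq r_{m+k}-1$ for all $k$. As $T$ lies in a horizontal strip of height less than $3$, it follows that
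 \begin{equation}\label{eq:imag}
  |\im\gamma_k(s)|\leq r_{m+k}+2\qquad\text{for all }k\text{ and }s.
 \end{equation}

 A \emph{crossing} of $\gamma_k$ is a compact parameter interval on which $\re\gamma_k$ takes both a value at most $r_{m+k}+4$ and a value at least $R_{m+k}-1$. Let $N_k$ be the largest number of pairwise disjoint crossings of $\gamma_k$. This number is finite, because $\re\gamma_k$ is uniformly continuous on bounded intervals and tends to $+\infty$. Also $N_k\geq1$, by the bound on $\gamma_k(0)$. We will show that
 \[ N_k\geq2N_{k+1}. \]
 This gives $N_0\geq2^k$ for all $k$, which is the desired contradiction.

 Put $n:=m+k$, and consider a crossing of $\gamma_{k+1}$. By \eqref{eq:imag}, it contains parameters $s$ and $s'$ with $|\gamma_{k+1}(s)|\leq2r_{n+1}+6$ and $|\gamma_{k+1}(s')|\geq R_{n+1}-1$. Since $F\circ\gamma_k=\Psi\circ\gamma_{k+1}$ and $m$ is large, \eqref{eq:Psi} yields
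 \begin{align*}
  |F(\gamma_k(s))|&\leq L(2r_{n+1}+7)<e^{d_n/8}\,r_{n+1},\\
  |F(\gamma_k(s'))|&\geq(R_{n+1}-1)/L-1>e^{-d_n/8}\,R_{n+1}.
 \end{align*}
 By parts (2) and (3) of Lemma~\ref{lem:position}, $\re\gamma_k(s)<r_n+2$ and $\re\gamma_k(s')>R_n+2$.

 So between $s$ and $s'$ the curve $\gamma_k$ traverses the $n$-th wiggle. More precisely, translate it into $T$. On its way from $s$ to $s'$, it must meet the horizontal crosscut of length $1/2$ centered at $R_n+i/2$, say at the parameter $s_1$. After this it must meet the one centered at $r_n+3+3i/2$, say at $s_2$. The intervals between $s$ and $s_1$ and between $s_2$ and $s'$ are disjoint crossings of $\gamma_k$. Thus every crossing of $\gamma_{k+1}$ contains two disjoint crossings of $\gamma_k$, as required.
\end{proof}

\section{The general case}\label{sec:general}

For $f\in\B$, the function $\lambda f$ is of disjoint type when $\lambda\neq0$ is small enough. The following result, which rests on Rempe's rigidity theorem \cite{R}, transfers information from $\lambda f$ to $f$.

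\begin{thm}[{\cite[Theorems 1.4 and 1.6]{P}}]\label{thm:CB}
 Let $f\in\B$, and suppose that $J(\lambda f)$ is a Cantor bouquet for all sufficiently small $\lambda\neq0$. Then $f$ satisfies conclusions (1) and (2) of Theorem~\ref{thm:general}.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:general}]
 Write $f=f_p\circ\dots\circ f_1$ with $f_j\in\B_\Phi$. For $\lambda\neq0$ we have $\lambda f_p\in\B_\Phi$, so $\lambda f$ is also a composition of members of $\B_\Phi$. For small $\lambda$, its Julia set is a Cantor bouquet by Theorem~\ref{thm:bouquet}. Now apply Theorem~\ref{thm:CB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
 If $\Phi$ is tame, then (2) and (3) hold by Theorems \ref{thm:bouquet} and \ref{thm:general}. Otherwise, the function $f$ from Theorem~\ref{thm:sharp} violates (2). It also violates (3), since $I(f)$ is nonempty \cite{E}.
\end{proof}

\end{document}
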